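\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\def\p{\mathcal{P}}
\def\e{\varepsilon}

\begin{document}
\title{A short proof of the spectral description of the $H_b$-envelope of holomorphy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carando and Muro identified the envelope of holomorphy of a Riemann domain over a Banach space, for functions of bounded type, with a part of the spectrum of the algebra of these functions. We give a short and self-contained proof of their theorem, in which the universal property of the envelope comes directly from Taylor's formula and the Banach-Steinhaus theorem. We then recover their description of the envelope of a balanced open set. We also give an elementary example in which the extension to the envelope does not preserve bounded type, even though the open set is balanced and bounded.
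\end{abstract}

\maketitle

\section*{Introduction}
How far can all the holomorphic functions of bounded type on a domain be continued at once? For a connected Riemann domain $X$ over a complex Banach space $E$, the maximal simultaneous continuation is called the $H_b$-envelope of holomorphy of $X$. The main theorem of Carando and Muro \cite[Theorem 1.2]{CarMur12} locates it inside the spectrum of the algebra $H_b(X)$: among the characters lying over $E$, it is the connected component which contains the evaluations at points of $X$. Our purpose is to give a simpler proof of this result, which is Theorem~\ref{main} below. As in \cite{CarMur12}, the space $E$ is arbitrary.

The original proof starts from the envelope, previously constructed by means of germs, and embeds the component of the spectrum in it. To see that the embedding is onto, it uses a lower bound for distances to the boundary in the spectrum, selects a sequence of characters approaching a missing point, and builds a function which is unbounded along this sequence by a gliding hump argument. We define the map in the other direction. Each point $y$ of an extension of $X$ gives a homomorphism $\e_y$ on $H_b(X)$, possibly discontinuous, and Taylor's formula expresses $\e_{y+h}$ in terms of $\e_y$ and of derivatives. Since differentiation is continuous on $H_b(X)$, the Banach-Steinhaus theorem carries continuity from $\e_y$ to $\e_{y+h}$. The same formula says that $y\mapsto\e_y$ is a morphism, and this is the universal property. Germs, the selection of characters and the auxiliary function all disappear, and the existence of the envelope is obtained as a conclusion. We also construct the analytic structure on the spectrum (Lemma~\ref{structure}), for which \cite{CarMur12} relies on earlier arguments. Here one identity gives both the multiplicativity of translated characters and the rule for composing translations, with no multiplication or rearrangement of series.

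Section~\ref{section-open} contains applications and is not needed for the main theorem. In Theorem~\ref{balanced} we deduce that the envelope of a balanced open set is its polynomial hull \cite[Theorem 2.2]{CarMur12}. Hirschowitz \cite[Remarque 1.8]{Hir72} asked whether extensions to the envelope are again of bounded type, and a negative answer was given in \cite[Example 2.8]{CarMur12} with an unbounded balanced subset of $c_0$. Example~\ref{example} does the same with a bounded balanced subset of $\ell_1$. It follows that the positive result for bounded sets stated in \cite[Theorem 2.4]{CarMur12} needs an additional hypothesis, under which we prove it in Corollary~\ref{bounded}.

\medskip

The construction of envelopes from spectra goes back, in finite dimensions, to Bishop \cite{Bis63} and Rossi \cite{Ros63}. The map $y\mapsto\e_y$ is classical in that setting, where the continuity of $\e_y$ follows from the open mapping theorem because all the spaces of holomorphic functions involved are Fr\'echet (see \cite{GunRos65}). Simultaneous continuation in infinite dimensions was developed by Coeur\'e \cite{Coe74}, Hirschowitz \cite{Hir72} and Schottenloher \cite{Sch72}, among others. The use of uniform boundedness to control such continuations belongs to this circle of ideas, and we claim no novelty for the principle. Aron, Cole and Gamelin \cite{AroColGam91} investigated the spectrum of $H_b(E)$ and the action of translations on it. The analytic structure that we use is due to Aron, Galindo, Garc\'{\i}a and Maestre \cite{AroGalGarMae96} for open sets and to Dineen and Venkova \cite{DinVen04} for Riemann domains, in both cases over symmetrically regular spaces. It was observed in \cite{CarMur12} that no regularity is required for the characters lying over $E$. Later, Muro \cite{Mur12} described the envelope in the same way for other holomorphy types.

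\bigskip

In what follows $E$ is a complex Banach space, $E'$ is its dual, $B_E(z,r)$ is an open ball and $\p(E)$ is the algebra of continuous polynomials on $E$. We write $H(X)$ for the holomorphic functions on $X$ and $\|f\|_A=\sup_{x\in A}|f(x)|$. We use the elementary theory of holomorphic functions (Taylor's formula, Cauchy's inequalities, and the identity and maximum principles), which can be found in \cite{Din99,Muj86}. The only other tool in the proof of the main theorem is the Banach-Steinhaus theorem in the following form \cite[Theorem 2.8]{Rud91}: \emph{a pointwise limit of a sequence of continuous linear functionals on a Fr\'echet space is continuous.}

\section{The $H_b$-envelope and the spectrum}

Let $(X,p)$ be a \emph{Riemann domain} over $E$, that is, $X$ is a Hausdorff space and $p:X\to E$ is a local homeomorphism. For $x\in X$, let $d_X(x)\in(0,\infty]$ be the largest $r$ such that $p$ maps an open neighborhood of $x$ homeomorphically onto $B_E(p(x),r)$. For $\|h\|<d_X(x)$, the point of this neighborhood over $p(x)+h$ is denoted by $x+h$. If $\|h\|+\|k\|<d_X(x)$, then
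\begin{equation}\label{balls}
d_X(x+h)\ge d_X(x)-\|h\|\qquad\text{and}\qquad (x+h)+k=x+(h+k).
\end{equation}
A set $A\subset X$ is \emph{$X$-bounded} if $p(A)$ is bounded and $d_X(A):=\inf_{x\in A}d_X(x)>0$. In this case, by (\ref{balls}), the sets $A+h$ and $A_r:=\bigcup_{\|h\|\le r}(A+h)$ are $X$-bounded for $\|h\|\le r<d_X(A)$. The holomorphic functions that are bounded on every $X$-bounded set are said to be \emph{of bounded type}, and they form the algebra $H_b(X)$. The seminorms $\|\cdot\|_A$ make it a Fr\'echet algebra, since the $X$-bounded sets $\{x: d_X(x)\ge1/n,\ \|p(x)\|\le n\}$ are cofinal among all $X$-bounded sets and their interiors cover $X$.

For $h\in E$, let $D_h$ be the derivative in the direction $h$, computed in the charts given by $p$, and put $T^n_h=D_h^n/n!$. These operators act on $H(X)$. Taylor's formula and Cauchy's inequalities for $\lambda\mapsto f(x+\lambda h)$ read
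\begin{align}
f(x+h)&=\sum_{n=0}^\infty T^n_hf(x), && \|h\|<d_X(x),\label{taylor}\\
\|T^n_hf\|_A&\le \big(\|h\|/r\big)^n\,\|f\|_{A_r}, && h\in E,\ 0<r<d_X(A).\label{cauchy}
\end{align}
By (\ref{cauchy}), each $T^n_h$ is a continuous operator on $H_b(X)$. Also, if $f\in H_b(X)$, $A$ is $X$-bounded and $\|h\|<d_X(A)$, then the series (\ref{taylor}) converges uniformly for $x\in A$.

The \emph{spectrum} $M_b(X)$ consists of the characters of $H_b(X)$, meaning its nonzero continuous homomorphisms into $\mathbb C$. It contains the evaluations $\delta_x$, $x\in X$. If $\varphi\in M_b(X)$, then $|\varphi(f)|\le C\|f\|_A$ for some $X$-bounded set $A$, some constant $C$ and all $f$. Applying this to the powers of $f$ we see that we may take $C=1$, and we then write $\varphi\prec A$. The Gelfand transform of $f$ is $\widehat f(\varphi)=\varphi(f)$, and the projection $\pi:M_b(X)\to E''$ is given by $\pi(\varphi)(\gamma)=\varphi(\gamma\circ p)$ for $\gamma\in E'$.

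Let $\varphi\in\pi^{-1}(E)$ and $\varphi\prec A$. Following \cite{AroGalGarMae96,CarMur12,DinVen04}, for $\|h\|<d_X(A)$ we define
\begin{equation}\label{translate}
\varphi^h(f)=\sum_{n=0}^\infty\varphi(T^n_hf),\qquad f\in H_b(X),
\end{equation}
and for $0<r<d_X(A)$ we set $N(\varphi,r)=\{\varphi^h:\|h\|<r\}$. When $X=E$, it is well known that $\varphi^h(f)$ is just the value of $\varphi$ at $f(\cdot+h)$ \cite[Section 6.3]{Din99}. In general $f(\cdot+h)$ is not defined on the whole of $X$. However, it is defined on $A$, and this is all we need.

\begin{lemma}\label{structure}
The sets $N(\varphi,r)$ are a basis for a topology on $\pi^{-1}(E)$. With this topology, $(\pi^{-1}(E),\pi)$ is a Riemann domain over $E$ on which $\widehat f$ is holomorphic for every $f\in H_b(X)$.
\end{lemma}
\begin{proof}
Take $\varphi\in\pi^{-1}(E)$ with $\varphi\prec A$, and let $\mathcal A$ be the closure of $\{f|_A:f\in H_b(X)\}$ in $\ell_\infty(A)$. The map $f|_A\mapsto\varphi(f)$ is well defined and extends by continuity to a character $\Phi$ of $\mathcal A$ of norm one. For $\|h\|<d_X(A)$, the uniform convergence of (\ref{taylor}) on $A$ shows that $f(\cdot+h)\in\mathcal A$ and that
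\begin{equation}\label{shift}
\varphi^h(f)=\Phi\big(f(\cdot+h)\big).
\end{equation}
We read from (\ref{shift}) that $\varphi^h$ is a character, that $\varphi^h\prec A+h$ and that $\pi(\varphi^h)=\pi(\varphi)+h$. If $\|h\|+\|k\|<d_X(A)$, then $\sum_nT^n_kf$ converges uniformly on $A+h$, and so
$$
(\varphi^h)^k(f)=\sum_{n=0}^\infty\Phi\big((T^n_kf)(\cdot+h)\big)=\Phi\big(f(\cdot+h+k)\big)=\varphi^{h+k}(f).
$$
Thus $\psi\in N(\varphi,r)$ implies $N(\psi,s)\subset N(\varphi,r)$ for all small $s$. Since $\varphi^0=\varphi$, these sets are a basis for a topology. The projection $\pi$ maps each $N(\varphi,r)$ bijectively onto $B_E(\pi(\varphi),r)$, so it is a local homeomorphism.

The function $h\mapsto\widehat f(\varphi^h)$ is the sum of the series (\ref{translate}). Its $n$th term is an $n$-homogeneous polynomial in $h$, of norm at most $r^{-n}\|f\|_{A_r}$ by (\ref{cauchy}). Hence $\widehat f$ is holomorphic on $N(\varphi,r)$. In particular the functions $\widehat f$ are continuous, and as they separate points, the topology is Hausdorff.
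\end{proof}

A \emph{morphism} between Riemann domains $(X,p)$ and $(Y,q)$ over $E$ is a continuous map $\nu:X\to Y$ with $q\circ\nu=p$. In the charts given by $p$ and $q$, a morphism is locally the identity. It is an \emph{$H_b$-extension} if every $f\in H_b(X)$ can be written as $\tilde f\circ\nu$ for exactly one $\tilde f\in H(Y)$. Note that $\tilde f$ is not required to be of bounded type, nor to depend continuously on $f$. An $H_b$-extension $\tau:X\to Z$ is the \emph{$H_b$-envelope of holomorphy} of $X$ if every $H_b$-extension $\nu:X\to Y$ admits a morphism $\mu:Y\to Z$ with $\mu\circ\nu=\tau$. When the identity of $X$ has this property, $X$ is an \emph{$H_b$-domain of holomorphy}.

We can now prove the theorem of Carando and Muro.

\begin{theorem}\label{main}
Let $(X,p)$ be a connected Riemann domain over a Banach space $E$. Then the evaluations $\delta_x$ lie in a single connected component $Z$ of $\pi^{-1}(E)$, and the map $\delta:(X,p)\to(Z,\pi)$, $x\mapsto\delta_x$, is the $H_b$-envelope of holomorphy of $X$.
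\end{theorem}
\begin{proof}
We have $\pi\circ\delta=p$ and, by (\ref{taylor}), $\delta_{x+h}=(\delta_x)^h$. So $\delta$ is a morphism, and $\delta(X)$ is an open connected subset of one component $Z$. Each $f\in H_b(X)$ is equal to $\widehat f\circ\delta$, and the extension $\widehat f|_Z$ is unique by the identity principle. Thus $\delta:X\to Z$ is an $H_b$-extension.

Let $\nu:(X,p)\to(Y,q)$ be any $H_b$-extension. Then $Y$ is connected, since the characteristic function of a component missing $\nu(X)$ would be a second extension of $0$. For $y\in Y$ and $f\in H_b(X)$, put $\e_y(f)=\tilde f(y)$. By uniqueness of extensions, $f\mapsto\tilde f$ is a unital algebra homomorphism which commutes with each $T^n_h$ and sends $\gamma\circ p$ to $\gamma\circ q$ for $\gamma\in E'$. Taylor's formula for $\tilde f$ therefore becomes
\begin{equation}\label{key}
\e_{y+h}(f)=\sum_{n=0}^\infty\e_y(T^n_hf),\qquad \|h\|<d_Y(y).
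\end{equation}

Let $G=\{y\in Y:\e_y\text{ is continuous}\}$. It contains $\nu(X)$, because $\e_{\nu(x)}=\delta_x$. If $y\in G$, the partial sums in (\ref{key}) are continuous linear functionals of $f$, and the Banach-Steinhaus theorem gives $y+h\in G$ whenever $\|h\|<d_Y(y)$. Hence $G$ is open. It is also closed: given $y\in\overline G$, take $y+h\in G$ with $\|h\|<d_Y(y)/2$; then $\|h\|<d_Y(y+h)$, and $y=(y+h)+(-h)\in G$. So $G=Y$.

Consequently $\mu(y)=\e_y$ maps $Y$ into $\pi^{-1}(E)$, with $\pi\circ\mu=q$ and $\mu\circ\nu=\delta$. Comparing (\ref{key}) with (\ref{translate}) we get $\mu(y+h)=\mu(y)^h$ for small $h$, so $\mu$ is continuous. Since $Y$ is connected, $\mu(Y)\subset Z$.
\end{proof}

\section{Envelopes of balanced open sets}\label{section-open}

We now apply Theorem~\ref{main} to a balanced open set $U\subset E$. The \emph{polynomial hulls} of a $U$-bounded set $A$ and of $U$ are
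$$
\widehat A=\{z\in E:\ |P(z)|\le\|P\|_A\text{ for all }P\in\p(E)\},\qquad
\widehat U=\bigcup_{A\ U\text{-bounded}}\widehat A .
$$

Let us recall two standard facts. First, the balanced hull of a $U$-bounded set $A$ is $U$-bounded. Indeed, if $B_E(0,2s)\subset U$ and $A\subset B_E(0,R)$, then $d_U(\lambda A)\ge s$ for $|\lambda|\le s/R$, while $d_U(\lambda A)\ge(s/R)\,d_U(A)$ for $s/R\le|\lambda|\le1$. Second, $\p(E)$ is dense in $H_b(U)$. For if $A$ is balanced and $U$-bounded, so is $tA$ for some $t>1$, and the $n$th term of the Taylor series of $f$ at $0$ is bounded on $A$ by $t^{-n}\|f\|_{tA}$.

The next result is \cite[Theorem 2.2]{CarMur12}. We define the characters $\delta_z$ as is done there, but the identity principle allows us to do without the structure of $M_b(E)$.

\begin{theorem}\label{balanced}
If $U\subset E$ is open and balanced, then so is $\widehat U$, and the inclusion $U\subset\widehat U$ is the $H_b$-envelope of $U$. The extension $\tilde f$ of $f\in H_b(U)$ satisfies $\|\tilde f\|_{\widehat A}\le\|f\|_A$ for every $U$-bounded set $A$.
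\end{theorem}
\begin{proof}
If $z\in\widehat A$, the evaluation of polynomials at $z$ extends by density to a unique character $\delta_z\prec A$, and $\pi(\delta_z)=z$. For $\|h\|<d_U(A)$ and $P\in\p(E)$, formula (\ref{translate}) gives $(\delta_z)^h(P)=P(z+h)$. Since $(\delta_z)^h\prec A+h$, it follows that $z+h\in\widehat U$ and $(\delta_z)^h=\delta_{z+h}$. So $\widehat U$ is open and $\delta:\widehat U\to\pi^{-1}(E)$ is a morphism. The hull of a balanced $U$-bounded set is balanced, as we see by replacing $P$ with $P(\lambda\,\cdot)$. Hence $\widehat U$ is balanced, and in particular connected, so $\delta(\widehat U)\subset Z$.

Conversely, for $P\in\p(E)$ the holomorphic functions $\widehat P$ and $P\circ\pi$ agree on $\delta(U)$, and therefore on $Z$. Thus, if $\varphi\in Z$ and $\varphi\prec A$, then $\pi(\varphi)\in\widehat A$ and $\varphi=\delta_{\pi(\varphi)}$. This shows that $\delta:\widehat U\to Z$ is an isomorphism with inverse $\pi$. Now Theorem~\ref{main} applies, and the estimate follows from $\tilde f(z)=\delta_z(f)$.
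\end{proof}

We turn to the question of Hirschowitz. The idea is to remove from a ball some thin sets, which do not affect its hull but come closer and closer to all the points where a given function is large.

\begin{example}\label{example}
Let $B$ be the open unit ball of $\ell_1$. There are a balanced open set $U\subset B$ with $\widehat U=B$ and a function in $H_b(U)$ whose extension to $B$ is not of bounded type.
\end{example}
\begin{proof}
For $n\ge3$ consider the closed set
$$
S_n=\{x\in\ell_1:\ |x_n|\ge1/2\text{ and at least two of }x_1,\dots,x_{n-1}\text{ are zero}\},
$$
and define
$$
U=B\setminus\bigcup_{n\ge3}S_n,\qquad g(x)=\sum_{n\ge3}\Big(\frac32\,x_n\Big)^n .
$$
On any ball of radius $1/4$ we have $|x_n|<1/2$ for all sufficiently large $n$. So $g$ is entire, the family $(S_n)_n$ is locally finite, and $U$ is open. If $|\lambda|\le1$ and $\lambda x\in S_n$, then $x\in S_n$, so $U$ is balanced.

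Suppose that $x\in U$ and $|x_n|\ge1/2$ for some $n\ge3$. Replacing by zero the two smallest in modulus of $x_1,\dots,x_{n-1}$, we obtain a point of $S_n$ at distance at most $2/(n-1)$ from $x$. Hence, on a $U$-bounded set $A$ we have $|x_n|<1/2$ as soon as $2/(n-1)<d_U(A)$, and therefore $g\in H_b(U)$. But $g(\frac34e_n)=(9/8)^n$, so $g\notin H_b(B)$.

It remains to see that $\widehat U=B$. A $U$-bounded set lies in a closed ball centered at $0$ of radius less than one, and by the Hahn-Banach theorem so does its hull. Conversely, given $x\in B$, put $v=(2^{-k})_{k\ge1}$ and choose $0<\rho<1-\|x\|$ different from all the numbers $2^k|x_k|$. The points of the circle $K=\{x+\lambda v:|\lambda|=\rho\}$ belong to $B$ and have no zero coordinates. So $K$ is a compact subset of $U$, hence $U$-bounded, and $x\in\widehat K$ by the maximum principle.
\end{proof}

The first assertion of \cite[Theorem 2.4]{CarMur12} is that extensions to $\widehat U$ are of bounded type whenever $U$ is bounded and balanced. By the example, this does not hold in general. The proof given there uses that $rU$ is $U$-bounded for $0<r<1$, which fails for our set: the closure of $\frac34U$ contains the point $\frac12e_3\in S_3$. If this property is taken as a hypothesis, the result is correct and follows quickly from Theorem~\ref{balanced}.

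\begin{corollary}\label{bounded}
Let $U\subset E$ be a bounded balanced open set such that $rU$ is $U$-bounded for every $0<r<1$. Then the extension of each $f\in H_b(U)$ belongs to $H_b(\widehat U)$, and $\widehat U$ is an $H_b$-domain of holomorphy.
\end{corollary}
\begin{proof}
If $C$ is $\widehat U$-bounded, then $r^{-1}C\subset\widehat U$ for some $0<r<1$. For $z\in C$ and $P\in\p(E)$, evaluating $P(r\,\cdot)$ at $z/r$ gives $|P(z)|\le\|P(r\,\cdot)\|_U=\|P\|_{rU}$. Thus $C\subset\widehat A$ for the $U$-bounded set $A=rU$, and $\|\tilde f\|_C\le\|f\|_A$. Moreover $\widehat C\subset\widehat A\subset\widehat U$, so $\widehat U$ is its own polynomial hull. By Theorem~\ref{balanced}, it is its own envelope.
\end{proof}

\end{document}
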